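\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Pairs of $p$-rank and $a$-number]{More than half of all pairs of
$p$-rank and $a$-number occur for Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11G20, 14G17, 14H40; Secondary 14H10, 14H30, 14L15}

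\keywords{Curve, Jacobian, $p$-rank, $a$-number, Cartier operator,
Artin--Schreier cover, Torelli locus}

\begin{abstract}
  In characteristic $p$, the $p$-rank $f$ and the $a$-number $a$ of a
  non-ordinary abelian variety of dimension $g$ satisfy
  $1\le a\le g-f$.  It is an open problem to decide which pairs
  $(f,a)$ come from smooth curves of genus $g$.  For each odd $p$, we
  show that every integer point of an explicit quadrilateral does so,
  apart possibly from those within a bounded distance of its boundary.
  As $g\to\infty$, this accounts for a proportion $2/3-1/(3p^2)$ of
  all pairs.  The proof uses a filtration of the sheaf of exact
  differentials on an Artin--Schreier cover, a degeneration of
  hyperelliptic curves, and quadratic reciprocity.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is an odd prime, $k$ is an algebraically closed field
of characteristic $p$, and curves over $k$ are smooth, connected, and
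projective unless we say otherwise.  The \emph{$p$-rank} of an abelian
variety $A$ over $k$ is the integer $f$ such that $A[p](k)$ has $p^f$
elements, and its \emph{$a$-number} is $a=\dim_k\Hom(\alpha_p,A)$.  If
$A$ has dimension $g$, then either $A$ is ordinary and $(f,a)=(g,0)$, or
\begin{equation*}
  f\ge0\quad\text{and}\quad 1\le a\le g-f.\tag{$*$}
\end{equation*}
All of these pairs occur for principally polarized abelian varieties.

The $p$-rank and $a$-number of a curve are those of its Jacobian.
Concretely, they are the stable rank and the corank of the Cartier
operator on regular differentials.  Curves of genus $g$ realize every
$p$-rank from $0$ to $g$ \cite{FvdG,GP}.  The $a$-number behaves
differently: by a theorem of Re \cite{Re}, it is at most
$\left(1-\frac{2}{p(p+1)}\right)g+1$.

Which pairs $(f,a)$ occur in genus $g$ is a long-standing question; see
\cite{GP,PriesLarge,PriesSurvey}.  Dimension counts give little help,
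because the abelian varieties with $a$-number $a$ have codimension
$a(a+1)/2$ in $\mathcal{A}_g$, and this exceeds $3g-3$ as soon as
$a\ge\sqrt{6g}$.  Nevertheless, a majority of the pairs do occur.  Put
\[\theta=\frac{p^2-1}{2p^2}\quad\text{and}\quad
  A(g,f)=\min\left\{g-f,\ \theta g-\frac{p^2-3}{4p^2}\,f\right\}.\]

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item If $g$, $f$, and $a$ are integers with
  \[f\ge p^5\quad\text{and}\quad p^6\le a\le A(g,f)-p^6,\]
  then there is a curve over $k$ with genus $g$, $p$-rank $f$, and
  $a$-number $a$.
\item Among the pairs $(f,a)$ satisfying $(*)$, the proportion which
  occur for curves of genus $g$ is at least
  $\frac23-\frac{1}{3p^2}-O_p(1/g)$.
\item If $g\not\equiv(p+1)/2\pmod p$, then every real number in
  $[0,\theta g]$ is within $p^3$ of the $a$-number of a curve of genus
  $g$ and $p$-rank $0$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{s:proof}.  After rescaling by
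$1/g$, the region in part (1) tends to the quadrilateral with vertices
$(0,0)$, $(1,0)$, $(2/3,1/3)$, and $(0,\theta)$.  In particular, for
each $f\ge p^5$, it contains every $a$ from $p^6$ to
$\min\{g-f,g/3\}-p^6$.  The theorem is not a complete classification.
It does not decide the pairs close to the boundary of the
quadrilateral, nor those above it; see Remark~\ref{rem:limits}.

The closest earlier result is due to Cais and Ulmer \cite{CU}, who
showed that the lower bound of Booher and Cais \cite{BC} for the
$a$-number of an Artin--Schreier cover is attained over an ordinary
base curve.  Their covers supply some of the pairs in part (1), but for
all of them $g-f$ is divisible by $(p-1)/2$ and $a$ is at least a fixed
positive multiple of $g-f$.  By contrast, in Theorem~\ref{thm:main}:
(i) there are no congruence conditions on $g$, $f$, or $a$ in part (1);
(ii) the ratio $a/(g-f)$ may be arbitrarily small; and (iii) the
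$p$-rank may stay fixed while $a$ runs through an interval of length
about $\theta g$.

Our curves are also Artin--Schreier covers, but the base has arbitrary
genus and $p$-rank, and $a$-number at most one.  We construct such
bases in Section~\ref{s:base}.  We then show in Theorem~\ref{thm:AS}
that for a suitable cover, the $a$-number is a sum of local terms
$L(d)$ and does not see the base at all.  The base can therefore be
used to adjust $g$ and $f$ while $a$ stays fixed.  The last ingredient
is arithmetic: the integers $L(d)$ have no common factor.

\section{Exact differentials}

\subsection{The sheaf $B_X$}
Let $X$ be a curve with function field $K$, and write $g_X$, $f_X$, and
$a_X$ for its genus, $p$-rank, and $a$-number.  The space $X$ with the
sheaf of rings $\OO_X^p$ is the Frobenius twist $X^{(p)}$.  Set
\[\Kb=K/K^p\quad\text{and}\quad B_X=\OO_X/\OO_X^p.\]
Then $B_X$ is a vector bundle of rank $p-1$ on $X^{(p)}$ with generic
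fiber $\Kb$, and $\chi(B_X)=0$.  The map $h\mapsto dh$ identifies $B_X$
with the kernel of the Cartier operator $\CC$ on $\Omega^1_X$, so
\[a_X=h^0(B_X).\]

For $P\in X$, let $K_P$ be the completion of $K$, with valuation $v$
and valuation ring $\OO_P$.  Let $\Kb_P=K_P/K_P^p$, and let $\Ob_P$ be
the image of $\OO_P$ in it.  The \emph{order} of a non-zero
$h\in\Kb_P$ is $\ord(h)=v(dh)+1$.  This integer is prime to $p$.  Given
a uniformizer $t$, it is the valuation of the unique Laurent series in
$t$ which represents $h$ and has no exponent divisible by $p$.  For a
$k$-subspace $W\subset\Kb_P$, write $W_{\ge u}$ for the subspace
consisting of $0$ and the elements of order at least $u$.  Thus
$\Ob_P=(\Kb_P)_{\ge1}$.

\subsection{Modifications}
A \emph{lattice} in $\Kb_P$ is a finitely generated $\OO_P^p$-submodule
$\Lambda$ which spans $\Kb_P$ over $K_P^p$.  Its \emph{index} is
\[[\Lambda]=\dim_k\Lambda/(\Lambda\cap\Ob_P)
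  -\dim_k\Ob_P/(\Lambda\cap\Ob_P).\]
Suppose we are given lattices $\Lambda_P$, equal to $\Ob_P$ for all but
finitely many $P$.  They are the completed stalks of a unique coherent
$\OO_X^p$-submodule $\EE$ of the constant sheaf $\Kb$.  We call $\EE$
the \emph{modification} of $B_X$ by the $\Lambda_P$.  It satisfies
\begin{equation}\label{eq:chi}
  \chi(\EE)=\sum_P\,[\Lambda_P].
\end{equation}

\subsection{Duality}
By \cite[\S4.1]{Raynaud}, the rule $(h,h')\mapsto\CC(h\,dh')$ defines a
perfect pairing $B_X\times B_X\to\Omega^1_{X^{(p)}}$.  The Cartier
operator is compatible with residues, so the Serre dual of a
modification $\EE$ is the modification $\EE^\perp$ by the annihilators
$\Lambda_P^\perp$ for the pairings
\[\langle h,h'\rangle_P=\Res_P(h\,dh')\]
on $\Kb_P$.  Hence
\begin{equation}\label{eq:serre}
  h^1(\EE)=h^0(\EE^\perp).
\end{equation}

For $m\ge1$, let $\ell(m)$ be the number of integers in $[1,m]$ which
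are prime to $p$.

\begin{lemma}\label{lem:orders}
  Suppose that $a_X\le1$ and that no non-zero regular exact
  differential vanishes at $P$.  Then the subspace
  $W=H^0(X\setminus\{P\},B_X)$ of $\Kb_P$ satisfies
  \begin{equation}\label{eq:small}
    W_{\ge2}=0\quad\text{and}\quad
    \dim W_{\ge-m}\le\ell(m)\text{ for all }m\ge1.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $W_{\ge1}=H^0(B_X)$, so $W_{\ge2}=0$ by the choice of $P$.
  It follows that $\dim W_{\ge-m}$ is the number of integers $\ge-m$
  which are orders of elements of $W$.  If $a_X=0$, all orders are
  negative and the bound is clear.  If $a_X=1$, there is a global
  section $h_1$ of order $1$.  For $h\in W$, the residue theorem gives
  $\langle h,h_1\rangle_P=0$, so $h$ does not have order $-1$.  The
  missing order $-1$ compensates for the order $1$.
\end{proof}

\section{Curves with $a$-number at most one}\label{s:base}
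In this section, we construct the bases of our covers.

\subsection{The $p$-rank strata of the hyperelliptic locus}
Let $\overline{\mathcal H}_g$ be the moduli space of stable
hyperelliptic curves of genus $g$ (for $g=1$, of stable elliptic
curves).  We use the following theorem of Glass and Pries
\cite[\S2]{GP}; see also \cite{AP}.  For $0\le f\le g$, every
irreducible component of the closed locus
$V_{g,f}\subset\overline{\mathcal H}_g$ where the $p$-rank is at most
$f$ has dimension $g-1+f$.

Induction through the boundary is a standard way to exploit such a
statement, as in \cite{FvdG,GP}.  Pries \cite{PriesLarge} used it to
prove that the generic curves of $p$-rank $g-2$ and $g-3$ have
$a$-number one.  To reach all $p$-ranks, we bound the $a$-number on a
cuspidal model rather than on the stable model.  From now on we write
\[s=(p-1)/2.\]

\begin{prop}\label{prop:base}
  For all $0\le f\le g$, there is a curve over $k$ with genus $g$,
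  $p$-rank $f$, and $a$-number at most $1$.  If $g\ge2$, it may be
  taken hyperelliptic.
\end{prop}

\begin{proof}
  The cases $g\le1$ are clear, so let $g\ge2$ and argue by induction.
  Let $H$ be an elliptic or hyperelliptic curve of genus $g-1$ and
  $p$-rank $f'=\min\{f,g-1\}$ with $a_H\le1$.  The double cover
  $H\to\mathbb{P}^1$ has $2g$ ramification points, and a non-zero
  regular differential has only $2g-4$ zeros.  So there is a
  ramification point $Q$ at which no non-zero regular exact
  differential vanishes.  Attach an elliptic curve of $p$-rank $f-f'$
  to $H$ at $Q$.  This gives a stable hyperelliptic curve $C_0$ of genus
  $g$ and $p$-rank $f$.

  Every singular curve in a small enough neighborhood of $C_0$ in
  $\overline{\mathcal H}_g$ consists of smooth components of genus
  $g-1$ and $1$, joined at ramification points.  If their $p$-ranks are
  $f_1$ and $f_2$ with $f_1+f_2\le f$, such curves depend on at most
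  $(g-2+f_1)+f_2<g-1+f$ parameters.  Hence no component of $V_{g,f}$
  through $C_0$ lies in the boundary.  There is therefore a family over
  $R=k[[\epsilon]]$ with special fiber $C_0$ whose geometric generic
  fiber $C$ is smooth and lies in $V_{g,f}$.  The $p$-rank cannot
  increase under specialization, so $C$ has $p$-rank $f$.

  After enlarging $R$, the quotient of the family by the hyperelliptic
  involution is a stable curve of genus $0$ with $2g+2$ marked points.
  Contract the component of its special fiber which lies under the
  attached elliptic curve.  Three marked points then come together at
  the image of $Q$.  Placing one of the other marked points at
  infinity, we obtain an equation $z^2=U(x)$ for $C$, where $U\in R[x]$
  is monic of degree $2g+1$ and
  \[U(x)\equiv x^2u(x)\pmod\epsilon.\]
  Here $z^2=u(x)$ is an equation for $H$, and $Q=(0,0)$.

  The regular differentials on $C$ are the $G(x)\,dx/z$ with
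  $\deg G<g$, and $\CC(G\,dx/z)=z^{-1}\CC(GU^s\,dx)$.  Such a
  differential is exact if and only if the coefficient of $x^{pn-1}$ in
  $GU^s$ vanishes for all $n$.  These are linear conditions on $G$ with
  coefficients in $R$.  Reducing them modulo $\epsilon$ gives
  \[a_C\le\dim_k\left\{G\in k[x] \mid \deg G<g,\
    \CC(Gx^{p-1}u^s\,dx)=0\right\}.\]
  The condition on the right says that $G\,dx/(xz)$ is exact on $H$.
  This differential is regular away from $Q$ and has at most a double
  pole at $Q$.  By Lemma~\ref{lem:orders} with $m=1$, the exact
  differentials with this property form a space of dimension at most
  $1$.  Thus $a_C\le1$.

  The smooth curves with $p$-rank $f$ and $a$-number at most $1$ form a
  locally closed subset of $\overline{\mathcal H}_g$.  We have shown
  that it is non-empty, so it has a $k$-point.
\end{proof}

\section{Laurent series and lattices}\label{s:lattices}
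In this section, we attach $p$ lattices to a Laurent series, and we
show that they are in general position when the series is general.
Everything is local: $K=k((t))$, $\Kb=K/K^p$, and $d$ is a positive
integer prime to $p$.

\subsection{Counting residues}
For $0\le j\le p-1$, define
\[N_d(j)=\#\left\{w\in\Z \mid 1\le w\le jd/p,\ \
    w\equiv nd\ (\mathrm{mod}\ p)\text{ for some }1\le n\le j\right\}.\]
This is a non-decreasing function of $j$, with $N_d(0)=0$ and
$N_d(j)\le d-1$.  Set
\begin{equation}\label{eq:L}
  L(d)=\sum_{i=0}^{s-1}\bigl(N_d(p-1-i)-N_d(i)\bigr).
\end{equation}
Then $0\le L(d)\le s(d-1)$.

For example, if $p=5$ and $d=11$, the values $N_d(0),\dots,N_d(4)$ are
$0,1,2,4,7$, and $L(11)=10$.

\subsection{Series to lattices}
Let $\phi\in K$ have valuation $-d$.  The non-zero elements of
$K^p\phi^n$ have valuation congruent to $-nd$ modulo $p$.  Hence
$K=\bigoplus_{n=0}^{p-1}K^p\phi^n$, and the valuation of an element is
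the least valuation of its components.  For $0\le i\le p-1$, put
$j=p-1-i$, and let $\Lambda_i(\phi)\subset\Kb$ be the lattice of classes
of sums $\sum_{n=1}^{p-1}c_n\phi^n$ with $c_n\in K^p$ and
\[v(c_n\phi^n)\ge
  \begin{cases}
    -jd/p&\text{if $1\le n\le j$,}\\
    id/p&\text{if $j<n\le p-1$.}
  \end{cases}\]

\begin{lemma}\label{lem:lattice}
  If $i+j=p-1$, then $[\Lambda_i(\phi)]=N_d(j)-N_d(i)$ and
  $\Lambda_i(\phi)^\perp=\Lambda_j(\phi)$.
\end{lemma}

\begin{proof}
  Compare $\Lambda_i(\phi)$ with $\Kb_{\ge1}$, one component at a time.
  The components with $n\le j$ gain the orders $-w$ with
  $1\le w\le jd/p$ and $w\equiv nd$, which gives $N_d(j)$ in all.  The
  components with $n>j$ lose the orders $w$ with $1\le w<id/p$ and
  $w\equiv(p-n)d$.  Here $1\le p-n\le i$, and $id/p$ is not an integer
  when $i\neq0$, so the total loss is $N_d(i)$.

  Now let $h\in K^p\phi^n$ and $h'\in K^p\phi^{n'}$ with
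  $1\le n,n'\le p-1$.  If $n+n'\neq p$, then $h\,dh'$ is exact and
  $\langle h,h'\rangle=0$.  If $n+n'=p$, then $\langle h,h'\rangle$ is
  zero when $v(h)+v(h')>0$ and non-zero when $v(h)+v(h')=0$.  So the
  annihilator in $K^p\phi^{p-n}$ of
  $\{h\in K^p\phi^n\mid v(h)\ge\alpha\}$ is
  $\{h'\mid v(h')>-\alpha\}$.  None of the bounds $\alpha$ which occur
  in the definition of $\Lambda_i(\phi)$ is an integer, and $n\le j$ if
  and only if $p-n>i$.  The second assertion follows.
\end{proof}

\subsection{General position}
Let $\Phi_d$ be the irreducible variety of dimension $d$ whose points
are the series $\phi=t^{-d}\psi$ with $\psi\in k[t]$, $\deg\psi<d$, and
$\psi(0)\neq0$.

\begin{prop}\label{prop:general}
  Let $s\le i\le p-1$, and let $W\subset\Kb$ be a $k$-subspace.  Assume
  that either
  \begin{enumerate}
  \item $W_{\ge1}=0$, or
  \item $W$ satisfies \eqref{eq:small} and $N_d(i)\ge1$.
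  \end{enumerate}
  Then $W\cap\Lambda_i(\phi)=0$ for all $\phi$ in a dense open subset
  of $\Phi_d$.
\end{prop}

\begin{proof}
  Note that \eqref{eq:small} holds in case (1) as well.  Put $j=p-1-i$,
  so that $j\le i$, and put $b=\lceil id/p\rceil$.  Let $S$ be the set
  of integers congruent modulo $p$ to one of $0,-d,\dots,-jd$.  All
  intervals below are intervals of integers.

  Suppose that $h\in W\cap\Lambda_i(\phi)$ is non-zero, of order $u$.
  Then either $-jd/p\le u\le-1$, or we are in case (2) and $u=1$.  In
  the latter case $b\ge2$, because $N_d(i)\ge1$.  So there are finitely
  many possible $u$, and each satisfies $1\le b-u\le d$.  Scale $h$ to
  have leading coefficient $1$, and represent it by a series with no
  exponent divisible by $p$.  Write this series as
  $\sum_{n=0}^{p-1}c_n\phi^n$ with $c_n\in K^p$.  Every term has
  valuation at least $u$, and those with $n>j$ have valuation at least
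  $b$.  Truncating $c_nt^{-nd}$, we find that
  \begin{equation}\label{eq:cong}
    h\equiv\sum_{n=0}^{j}\gamma_n\psi^n\pmod{t^b},
  \end{equation}
  where $\gamma_n$ is a Laurent polynomial whose exponents lie in
  $[u,b)$ and are congruent to $-nd$ modulo $p$.

  Let $Z_u$ be the variety of all tuples
  $(h,\gamma_0,\dots,\gamma_j,\phi)$ satisfying \eqref{eq:cong}, where
  $h\in W$ has order $u$ and leading coefficient $1$, the $\gamma_n$
  have the shape just described, and $\phi\in\Phi_d$.  It suffices to
  show that $\dim Z_u<d$ for each possible $u$.

  The choices of $h$ and the $\gamma_n$ depend on at most
  $\dim W_{\ge u}-1+\#([u,b)\cap S)$ parameters.  Fix such a choice.
  Then $\psi$ is a root modulo $t^{b-u}$ of the polynomial
  \[t^{-u}\Bigl(\sum_{n=0}^j\gamma_nT^n-h\Bigr)\in k[[t]][T].\]
  At most one $\gamma_n$ involves $t^u$, and $\gamma_0$ does not,
  because $p\nmid u$.  The reduction of this polynomial modulo $t$ is
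  therefore $\alpha T^n-1$ for some $\alpha\in k$ and $0<n<p$.  It has
  finitely many roots, all simple.  By Hensel's lemma, there are only
  finitely many possibilities for $\psi$ modulo $t^{b-u}$.  So $\phi$
  depends on at most $d-(b-u)$ parameters, and
  \[\dim Z_u\le d-1+\dim W_{\ge u}-\#([u,b)\setminus S).\]

  It remains to check that $\dim W_{\ge u}\le\#([u,b)\setminus S)$.
  The complement of $S$ consists of the residue classes of
  $d,2d,\dots,id$, so $\#([1,b)\setminus S)=N_d(i)$.  If $u=1$, then
  $\dim W_{\ge1}\le1\le N_d(i)$, as required.  If $u=-m$ with
  $1\le m\le jd/p$, then $[-m,-1]$ contains $\ell(m)$ integers prime to
  $p$, and at most $N_d(j)$ of them lie in $S$.  Therefore
  \[\#([u,b)\setminus S)\ge\ell(m)-N_d(j)+N_d(i)\ge\ell(m)
    \ge\dim W_{\ge u}.\qedhere\]
\end{proof}

\section{Artin--Schreier covers}\label{s:AS}
In this section, we show that the lattices of Section~\ref{s:lattices}
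govern the $a$-numbers of cyclic covers of degree $p$.

\subsection{Covers with given local equations}\label{ss:covers}
Let $X$ be a curve with function field $K$.  Let $P_0,\dots,P_r$ be
distinct points of $X$, and let $\phi_\nu\in K_{P_\nu}$ have valuation
$-d_\nu$, where $d_\nu$ is positive and prime to $p$.  The $\phi_\nu$
define a class in
\[H^1(X,\OO_X)=\operatorname{Coker}\Bigl(K\to\bigoplus_PK_P/\OO_P\Bigr).\]
Since $k$ is algebraically closed, the map $x\mapsto x^p-x$ is
surjective on this finite-dimensional space, and also on each $\OO_P$.
Hence there is a $\phi\in K$ which, modulo elements of the form
$x^p-x$ in the completions, equals $\phi_\nu$ at $P_\nu$ and $0$ at all
other points.

The equation $y^p-y=\phi$ defines a cover $\pi:Y\to X$ branched exactly
at the $P_\nu$.  We say that it has \emph{local equations} $\phi_\nu$
and \emph{breaks} $d_\nu$.  The Deuring--Shafarevich formula
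\cite[Thm.~4.2]{Subrao} and the Riemann--Hurwitz formula give
\begin{equation}\label{eq:gf}
  f_Y=pf_X+r(p-1)\quad\text{and}\quad
  g_Y-f_Y=p(g_X-f_X)+s\sum_{\nu=0}^r(d_\nu-1).
\end{equation}

\subsection{Filtering $\pi_*B_Y$}
The idea of studying the exact differentials on $Y$ according to their
degree in $y$ is due to Booher and Cais \cite{BC}.  For us it is
convenient to use $z=y^p=y+\phi$ in place of $y$.  If $M$ is the
function field of $Y$, then $M=\bigoplus_{i<p}Kz^i$ and
$M^p=\bigoplus_{i<p}K^pz^i$, so
\[M/M^p=\bigoplus_{i=0}^{p-1}\Kb z^i.\]
Let $\FF_i\subset\pi_*B_Y$ be the subsheaf of sections of degree at
most $i$ in $z$, with $\FF_{-1}=0$.  Taking the coefficient of $z^i$
identifies $\BB_i=\FF_i/\FF_{i-1}$ with a coherent $\OO_X^p$-submodule
of $\Kb$.

\begin{prop}\label{prop:graded}
  The sheaf $\BB_i$ is the modification of $B_X$ by the lattices
  $\Lambda_i(\phi_\nu)$ at the points $P_\nu$.
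\end{prop}

\begin{proof}
  Completion is exact, so we may compute over $K_P$.  Replacing $y$ by
  $y-x$ with $x\in K_P$ replaces $z$ by $z-x^p$.  This changes neither
  degrees nor leading coefficients.  If $P$ is not a branch point, we
  may thus assume that $\phi=0$.  The completion of $\pi_*\OO_Y$ is then
  $\bigoplus_i\OO_Pz^i$, and the completed stalk of $\BB_i$ is $\Ob_P$.

  If $P=P_\nu$, we may assume that $\phi=\phi_\nu$.  Put $d=d_\nu$ and
  $j=p-1-i$.  The completed stalk of $\BB_i$ consists of the classes of
  the coefficients $e_i$ of those integral elements $\sum_{l<p}e_lz^l$
  with $e_l\in K_P$ for all $l$ and $e_l\in K_P^p$ for $l>i$.  We have
  \[\sum_le_lz^l=\sum_nh_ny^n,\qquad
    h_n=\sum_{l\ge n}\binom ln e_l\phi^{l-n}.\]
  Since $v(y)=-d/p$, this element is integral if and only if
  $v(h_n)\ge nd/p$ for all $n$.

  For $n>i$, the non-zero terms of $h_n$ have distinct valuations
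  modulo $p$, and the binomial coefficients are non-zero in $k$.  So the
  conditions with $n>i$ say that $v(e_l)\ge(l-n)d+nd/p$ whenever
  $l\ge n>i$.  The strongest of these has $n=i+1$, and it reads
  \[v(e_l\phi^{l-i})\ge-jd/p\qquad(i<l\le p-1).\]
  The condition with $n=i$ says that
  \[v\Bigl(e_i+\sum_{l>i}\binom li e_l\phi^{l-i}\Bigr)\ge id/p.\]
  The conditions with $n<i$ can always be met, by choosing
  $e_{i-1},\dots,e_0$ in turn so that $h_n=0$.  As $l-i$ runs through
  $1,\dots,j$, the possible classes of $e_i$ are exactly the elements
  of $\Lambda_i(\phi)$.
\end{proof}

\begin{thm}\label{thm:AS}
  Let $X$ be a curve with $a_X\le1$.  Let $d_0,\dots,d_r$ be positive
  integers prime to $p$, and if $a_X=1$, assume that $N_{d_0}(s)\ge1$.
  Then there is an Artin--Schreier cover $Y\to X$ with breaks
  $d_0,\dots,d_r$ such that
  \[a_Y=\sum_{\nu=0}^rL(d_\nu).\]
\end{thm}

\begin{proof}
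  Choose distinct points $P_0,\dots,P_r$ so that no non-zero regular
  exact differential vanishes at $P_0$.  We choose the local equations
  one at a time.  Once $\phi_0,\dots,\phi_\nu$ are chosen, let
  $\EE_{i,\nu}$ be the modification of $B_X$ by
  $\Lambda_i(\phi_0),\dots,\Lambda_i(\phi_\nu)$.  We claim that we can
  arrange
  \[H^0(\EE_{i,\nu})=0\qquad(s\le i\le p-1).\]

  For $\nu=0$, we have $H^0(\EE_{i,0})=W\cap\Lambda_i(\phi_0)$ with
  $W=H^0(X\setminus\{P_0\},B_X)$.  If $a_X=0$, case (1) of
  Proposition~\ref{prop:general} applies.  If $a_X=1$, case (2) applies,
  by Lemma~\ref{lem:orders} and the inequality
  $N_{d_0}(i)\ge N_{d_0}(s)\ge1$.  Since $\Phi_{d_0}$ is irreducible,
  one $\phi_0$ works for all $i\ge s$.  For $\nu>0$, we have
  $H^0(\EE_{i,\nu})=W\cap\Lambda_i(\phi_\nu)$ with
  $W=H^0(X\setminus\{P_\nu\},\EE_{i,\nu-1})$.  Now
  $W_{\ge1}=H^0(\EE_{i,\nu-1})=0$, so case (1) applies for each $i\ge s$.
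  This proves the claim.

  Let $Y$ be a cover with these local equations, as in
  Section~\ref{ss:covers}.  By Proposition~\ref{prop:graded},
  $H^0(\BB_i)=0$ for $i\ge s$, so $a_Y=h^0(\pi_*B_Y)=h^0(\FF_{s-1})$.
  By Lemma~\ref{lem:lattice} and \eqref{eq:serre},
  $h^1(\BB_i)=h^0(\BB_{p-1-i})=0$ for $i<s$, so $H^1(\FF_{s-1})=0$.
  Hence
  \[a_Y=\chi(\FF_{s-1})=\sum_{i=0}^{s-1}\chi(\BB_i)
    =\sum_{\nu=0}^rL(d_\nu),\]
  by \eqref{eq:chi}, Lemma~\ref{lem:lattice}, and \eqref{eq:L}.
\end{proof}

\subsection{Other related work}
The proof shows that $a_Y\ge\sum L(d_\nu)$ for every Artin--Schreier
cover with these breaks.  This is the lower bound of
\cite[Thm.~1.1]{BC}, written in a different form.  Its sharpness over
an ordinary base was conjectured in \cite{AMBB} and proved there for
$p\le5$.  Shi \cite{Shi} gave infinite families of examples for every
odd $p$, and Cais and Ulmer \cite{CU} proved the conjecture.  Thus the
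case $a_X=0$ of Theorem~\ref{thm:AS} is theirs.  The case where all
breaks divide $p-1$ was treated earlier by Farnell and Pries \cite{FP}
for $X=\mathbb{P}^1$, and in \cite[Cor.~1.4]{BC} for ordinary $X$.  The
ratio $f/g=2/3$ at the corner of our region also appears in work of
Kramer-Miller \cite{KM}, who used Artin--Schreier covers to realize
Newton polygons with slopes $0$, $1/2$, and $1$.

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
We will apply Theorem~\ref{thm:AS} with one large break, many breaks
equal to $2$, and a bounded number of other breaks less than $p$.  The
last group is there to remove all congruence conditions.

\subsection{The values of $L$}
Put
\[\Delta=2s^2(s+1)=\theta sp^2=(p-1)^2(p+1)/4.\]

\begin{prop}\label{prop:L}\mbox{}
  \begin{enumerate}
  \item $L(1)=0$ and $L(2)=s$.
  \item $N_{d+p^2}(j)=N_d(j)+j^2$ and $L(d+p^2)=L(d)+\Delta$.
  \item The greatest common divisor of $L(1),\dots,L(p-1)$ is $1$.
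  \end{enumerate}
\end{prop}

\begin{proof}
  (1) We have $N_1(j)=0$ for all $j$, while $N_2(j)$ is $0$ for $j\le s$
  and $1$ for $j>s$.

  (2) Replacing $d$ by $d+p^2$ lengthens the range of $w$ by $jp$ and
  leaves the $j$ permitted residue classes unchanged.  Therefore $L$
  increases by $\sum_{n=1}^s\left((s+n)^2-(s-n)^2\right)=\Delta$.

  (3) We first simplify $L(d)$ for $d=2m+1$ with $1<d<p$.  For
  $1\le w\le d-1$, let $n_w$ be the integer in $[1,p-1]$ with
  $n_wd\equiv w\pmod p$, and write $n_wd=w+pw'$.  Then $1\le w'\le d-1$,
  $n_w=\lceil pw'/d\rceil$, and $w\equiv-pw'\pmod d$.  So $w\mapsto w'$
  is a permutation of $\{1,\dots,d-1\}$ which commutes with
  $w\mapsto d-w$, and
  \[N_d(j)=\#\left\{w \mid w\le x\text{ and }w'\le x\right\},
    \qquad x=\lfloor jd/p\rfloor.\]
  For $1\le j\le p-1$, we have $\lfloor(p-j)d/p\rfloor=d-1-x$.
  Replacing $w$ by $d-w$ and using inclusion--exclusion gives
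  \[N_d(p-j)=\#\left\{w \mid w>x\text{ and }w'>x\right\}
    =d-1-2x+N_d(j).\]
  Summing over $1\le j\le s$, we obtain
  \begin{equation}\label{eq:Lodd}
    L(d)=N_d(s)+2\sum_{j=1}^s\bigl(m-\lfloor jd/p\rfloor\bigr).
  \end{equation}
  Since $\lfloor sd/p\rfloor=m$, the term $N_d(s)$ counts the
  $w'\in[1,m]$ for which the least positive residue of $pw'$ modulo $d$
  exceeds $m$.

  As $L(2)=s$, it suffices to find, for each prime $q$ dividing $s$, a
  $d<p$ with $q\nmid L(d)$.  Suppose first that $q$ is odd.  Write
  $p-1=de$ with $d$ odd and $e$ a power of $2$, so that $q\mid d$.
  Then $N_d(s)=0$ because $p\equiv1\pmod d$.  Also,
  $\lfloor jd/p\rfloor=x$ for $xe<j\le(x+1)e$ and $0\le x<d$, and
  $s=me+e/2$.  So \eqref{eq:Lodd} gives
  \[L(d)=em(m+1)=e(d^2-1)/4,\]
  in agreement with \cite{FP}.  This is prime to $q$.

  Now suppose that $q=2$, so that $p\equiv1\pmod 4$.  If $n$ is a
  quadratic non-residue modulo $p$ with $0<n<p$, then so is $p-n$, and
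  one of the two is odd.  Passing to a prime factor, we find an odd
  prime $d<p$ which is a non-residue modulo $p$.  By \eqref{eq:Lodd},
  Gauss's lemma, and quadratic reciprocity,
  \[(-1)^{L(d)}=(-1)^{N_d(s)}=\left(\frac pd\right)
    =\left(\frac dp\right)=-1.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part (1)}
Let $g$, $f$, and $a$ be as in the statement, and put $c=g-f$.

Consider the elements $(s(d-1),L(d))$ of $\Z/p\Z\times\Z/\Delta\Z$, for
$1\le d<p$.  The subgroup they generate surjects onto the first factor
(take $d=2$), and onto the second by Proposition~\ref{prop:L}(3).
Since $p\nmid\Delta$, it is the whole group.  Thus every element is a
sum of fewer than $p\Delta$ of these generators.  Choose integers
$d_1,\dots,d_{r_1}$ in $[1,p-1]$, with $0\le r_1<p\Delta<p^4/4$, so
that
\[c'=c-s\sum_{\nu=1}^{r_1}(d_\nu-1)\equiv0\pmod p
  \quad\text{and}\quad
  a'=a-\sum_{\nu=1}^{r_1}L(d_\nu)\equiv0\pmod\Delta.\]
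Put $f'=f-r_1(p-1)$.  Since $0\le L(d)\le s(d-1)<p^2/2$ for $d<p$, we
have
\begin{equation}\label{eq:loss}
  a-p^6/8\le a'\le a,\qquad c'-a'\ge c-a-p^6/8,\qquad f'\ge f-p^5/4.
\end{equation}

Next we decide how much of $a'$ should come from the large break.  Let
\[\kappa=\theta^{-1}-1=\frac{p^2+1}{p^2-1},\]
so that $1<\kappa\le5/4$.  We claim that there is an integer
$e\equiv a'\pmod{p\Delta}$ with
\begin{equation}\label{eq:window}
  \max\left\{0,\ a'-\frac{f'-p^2}{2}\right\}<e\le
  \min\left\{a',\ \frac{c'-a'}{\kappa}\right\}.
\end{equation}
It suffices to show that each upper bound exceeds each lower bound by
at least $p^4/4$.  Three of the four differences are $a'$,
$(c'-a')/\kappa$, and $(f'-p^2)/2$.  These are large enough by
\eqref{eq:loss} and the hypotheses $a\ge p^6$, $c-a\ge p^6$, and
$f\ge p^5$.  For the fourth, note that
\[\frac{c-a}{\kappa}-a+\frac f2
  =\frac{2p^2}{p^2+1}\left(\theta g-\frac{p^2-3}{4p^2}\,f-a\right)
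  \ge p^6.\]
By \eqref{eq:loss}, the fourth difference is at least
$p^6-p^6/8-p^5/8-p^2/2$, which exceeds $p^4/4$.  This proves the claim.

Since $\Delta\mid a'$ and $e>0$, we have $e=n\Delta$ with $n\ge1$.
Since $s\mid\Delta$, we have $a'-e=r_2s$ for an integer $r_2\ge0$
divisible by $p$.  By \eqref{eq:window},
$f'-r_2(p-1)=f'-2(a'-e)>p^2$.  So we may write
\[f'-r_2(p-1)=pf_0+r_3(p-1)\]
with $f_0\ge0$ and $0\le r_3<p$.  Again by \eqref{eq:window},
\[c'-r_2s-nsp^2=c'-a'-\kappa e\ge0.\]
The left side is divisible by $p$; call it $pc_0$.

By Proposition~\ref{prop:base}, there is a curve $X$ with genus
$f_0+c_0$, $p$-rank $f_0$, and $a_X\le1$.  Let $d_0=1+np^2$.  By
Proposition~\ref{prop:L}, $N_{d_0}(s)=ns^2\ge1$ and $L(d_0)=e$.  Apply
Theorem~\ref{thm:AS} to $X$ and the breaks
\[d_0,\quad d_1,\dots,d_{r_1},\quad
  \underbrace{2,\dots,2}_{r_2},\quad\underbrace{1,\dots,1}_{r_3}.\]
Together with \eqref{eq:gf}, it yields a curve $Y$ with
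\begin{align*}
  a_Y&=e+(a-a')+r_2s=a,\\
  f_Y&=pf_0+(r_1+r_2+r_3)(p-1)=f,\\
  g_Y-f_Y&=pc_0+nsp^2+(c-c')+r_2s=c.
\end{align*}
So $Y$ has the required invariants.\qed

\subsection{Proof of Theorem~\ref{thm:main}, parts (2) and (3)}
The quadrilateral with vertices $(0,0)$, $(g,0)$, $(2g/3,g/3)$, and
$(0,\theta g)$ has area
\[\left(\frac16+\frac\theta3\right)g^2
  =\left(\frac13-\frac1{6p^2}\right)g^2,\]
and part (1) applies to all but $O_p(g)$ of its integer points.  There
are $g(g+1)/2$ pairs satisfying $(*)$, so part (2) follows.

For part (3), the hypothesis says that $g\not\equiv-s\pmod p$.  Hence
there is a $d$ in $[1,p-1]$ with $s(d-1)\equiv g\pmod p$.  Given
$x\in[0,\theta g]$, let $n=\lfloor x/\Delta\rfloor-1$.  If $n\le0$, then
$x<2\Delta<p^3$, and Proposition~\ref{prop:base} gives the required
curve.  If $n\ge1$, put $d_0=d+np^2$.  Then
\[s(d_0-1)<(n+1)sp^2\le x/\theta\le g,\]
so $g-s(d_0-1)=pg_0$ for some integer $g_0\ge0$.  Take a curve $X$ with
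genus $g_0$, $p$-rank $0$, and $a_X\le1$.  Since $N_{d_0}(s)\ge ns^2$,
Theorem~\ref{thm:AS} applies with the single break $d_0$.  The cover
has genus $g$, $p$-rank $0$, and $a$-number $L(d)+n\Delta$.  This
differs from $x$ by less than $\max\{2\Delta,p^2/2\}<p^3$.\qed

\begin{rem}\label{rem:limits}
  The upper bound on $a$ in part (1) reflects the use of general local
  equations, and special ones can give more.  For example, the curves
  $y^p-y=x^d$ have $p$-rank $0$, and their ratio $a/g$ tends to
  $(2p-1)/(3p)>\theta$ as $d\to\infty$ \cite{BC}.  We do not know which
  pairs above our quadrilateral occur.  Some restriction on $f$ is also
  inherent in the method: by \eqref{eq:gf}, the $p$-rank of a ramified
  Artin--Schreier cover lies in the semigroup generated by $p-1$ and
  $p$.  We have not tried to optimize the constants $p^5$ and $p^6$.
\end{rem}

\end{document}
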